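\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Gau}{\mathrm{Gau}^{\mathrm{F}}_{\lambda}}
\newcommand{\Op}{\mathrm{Op}^{\mathrm{Zzz...}}_{\chi,+\mathrm{imm}}}
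\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Dormant opers and Gauss maps via the Leibniz rule]
{Dormant opers and Gauss maps \\ via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Wakabayashi attached a dormant $(n,N)$-oper to each projective embedding
whose Gauss map of order $n-1$ factors through the $N$-th Frobenius morphism.
Under numerical or stability hypotheses, he showed that this assignment is
injective, and bijective for $n=2$. We give a short local proof, based on the
Leibniz rule. It needs none of those hypotheses, and it yields a bijection for
every smooth projective variety in characteristic $p$ and every $n$ with
$1<n\le p$. As applications, we characterize when the field of $p^N$-th powers
arises from a Gauss map, and we find the exact levels at which a Fermat
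hypersurface of degree $p^N+1$ and dimension at least two has a
Frobenius-projective structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{0.1}
Let $X$ be a smooth projective variety over an algebraically closed field $k$
of characteristic $p>0$. For an embedding $X\hookrightarrow\PP^L$, the
\emph{Gauss map of order $m$} records the $m$-th osculating space at each point
of $X$; for $m=1$ this is the tangent space. Such maps can be inseparable, as
the examples of A. Wallace show (cf.~\cite[\S\,7]{Wal}). For curves, H. Kaji
related purely inseparable Gauss maps to rank $2$ bundles whose pull-back by an
iterate of Frobenius is a jet bundle (cf.~\cite[Corollary 6.2]{Kaj}).

Y. Wakabayashi \cite{Wak} extended this relation using \emph{dormant
$(n,N)$-opers}. Let $n,N,d$ be positive integers with $1<n\le p$, and put
$\chi:=(n,N,d)$ and $\lambda:=(n-1,N,d)$. He compares two sets. The first,
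$\Gau$, classifies embeddings of degree $d$ whose Gauss map of order $n-1$
factors through the $N$-th relative Frobenius morphism. The second, $\Op$,
classifies dormant $(n,N)$-opers with a system of horizontal generators that
embeds $X$ in degree $d$. His main theorem
(cf.~\cite[Theorems A and 2.9]{Wak}) constructs an injection $\Xi_\chi$ from
the first set to the second, bijective for $n=2$, in each of the following cases:
\begin{itemize}
\item[(a)] $X$ is a curve of genus $g>1$, $n<p$, and $p\nmid g-1$;
\item[(b)] the tangent bundle of $X$ is stable, $n=2<p$, and $p\nmid d$.
\end{itemize}
Throughout, our comparisons and numbering refer to the arXiv version of
\cite{Wak}.

\subsection*{0.2}
The purpose of this paper is to give a simpler proof of that theorem. The proof
gives the following stronger statement about the same map.

\begin{intthm}[cf.\ Theorem \ref{main} for the full statement]\label{TA}
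For every smooth projective variety $X$ of positive dimension and all positive
integers $n,N,d$ with $1<n\le p$, the map
\[
\Xi_\chi:\Gau\longrightarrow\Op
\]
is well defined and bijective.
\end{intthm}

The argument in \cite{Wak} first shows that \emph{any} dormant action on the
jet bundle is an oper (cf.~\cite[Proposition 2.8]{Wak}). This is a global
statement. It is proved by degree and divisibility computations in case (a),
and by divisibility and stability in case (b). Surjectivity for $n=2$ is then
obtained separately, from an embedding of $X$ in a projective bundle over its
Frobenius twist.

We work instead in the trivial bundle $\cO_X^{\oplus(L+1)}$, of which the oper
and the jet bundle are both quotients. Each defines a filtration there, and
both filtrations obey the same rule:
\begin{center}
\emph{a section lies in step $j+1$ if and only if \\
it and its first derivatives lie in step $j$} \quad ($j\ge1$).
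\end{center}
For opers this restates part of the definition, and for jets it is the Leibniz
rule. Both directions of the correspondence follow from this comparison. Beyond
the definitions, the proof consists of Lemmas \ref{leibniz} and \ref{descent},
Proposition \ref{key}, and Theorem \ref{main}. It uses no degrees of bundles,
no stability, no case distinction, and no result of \cite{Wak}.

The ingredients are classical. Lemma \ref{leibniz} is the computation behind
the Spencer operator \cite{Spe} and the higher fundamental forms of a
projective variety; see \cite{GH}, and \cite[\S\,2]{EN}, \cite[\S\,2]{MP} for
algebraic treatments. Lemma \ref{descent} is an elementary case of Cartier
descent. The description of opers on curves by jet bundles is also well known
(cf.~\cite{BD}, \cite[Remark 2.4]{Wak}). Our contribution is the observation
that, once the generators are kept in view, these local facts prove the whole
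correspondence.

\subsection*{0.3}
We also revisit the two applications given in \cite{Wak}. The first concerns
the subfield of the function field $K(X)$ defined by a Gauss map.

\begin{intthm}[= Theorem \ref{fields}]\label{TB}
Let $N>0$ and $1<n\le p$. Then $X$ carries a dormant $(n,N)$-oper if and only
if it has a projective embedding whose Gauss map of order $n-1$ is defined
everywhere and has image with function field $K(X)^{p^N}$.
\end{intthm}

In \cite[Theorem B]{Wak}, the subfields arising from a curve of genus $g>1$ are
determined by combining the correspondence with two earlier results: a theorem
of Kaji and an existence theorem for dormant $(2,N)$-opers. With the same two
inputs, which we do not reprove, Theorem \ref{TB} gives that determination
without the assumption $p\nmid g-1$ (cf.~\S\,\ref{curves}). Neither input is
used in Theorems \ref{TA}--\ref{TC}.

\subsection*{0.4}
The second application concerns $F^N$-projective structures, introduced by
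Y. Hoshi \cite{Hos} for curves and by Wakabayashi \cite{Wak2} in higher
dimension.

\begin{intthm}[= Theorem \ref{fermat}]\label{TC}
Let $p>2$ and $L\ge2$, and let $X\subseteq\PP^L$ be the Fermat hypersurface of
degree $p^N+1$. Its Gauss map induces an $F^M$-projective structure on $X$ for
$1\le M\le N$. If $L\ge3$, then $X$ has no $F^M$-projective structure for any
$M>N$.
\end{intthm}

In \cite[Theorem C]{Wak}, existence is obtained for $L\ne3$, and crystalline
Chern classes are used to exclude level $2N+1$ when $p\nmid L(L+1)$ (see Remark
\ref{L2} for $L=2$). We obtain the sharp bound by restricting to a line. The
idea of testing inseparable Gauss maps on rational curves is taken from
Fukasawa, Furukawa, and Kaji \cite{FFK}.

\subsection*{Notation and Conventions}
We fix integers $N>0$ and $n$ with $1<n\le p$, and a smooth connected variety
$X$ over $k$ of dimension $l>0$. It is projective only where we say so. Write
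$F:X\to X^{(N)}$ for the $N$-th relative Frobenius morphism. It is a
homeomorphism, and it identifies $\cO_{X^{(N)}}$ with the subsheaf
$\cO_X^{p^N}\subseteq\cO_X$ of $p^N$-th powers. Projective spaces and
Grassmannians classify quotients.

\emph{Local coordinates} are functions $x_1,\dots,x_l$ defining an \'etale map
from an open subset of $X$ to $\mathbb{A}^l$. We put
$\partial_i:=\partial/\partial x_i$ and use multi-index notation. The monomials
$x^a$ with $0\le a_i<p^N$ form a local basis of $\cO_X$ over $\cO_X^{p^N}$.

Let $\cD:=\cD_X^{(N-1)}$ be Berthelot's ring of differential operators of level
$N-1$ (cf.~\cite[\S\,2.2]{Ber}). It acts on $\cO_X$, and
$\cD=\cO_X\oplus\cD^+$, where $\cD^+$ is the annihilator of $1$. Its image in
$\mathcal{E}nd_k(\cO_X)$ is locally spanned over $\cO_X$ by the Hasse
derivatives $\partial^{[a]}$ with $0\le a_i<p^N$. These are the
$\cO_X^{p^N}$-linear maps given by $\partial^{[a]}x^b=\binom{b}{a}x^{b-a}$.
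Hence, for a local function $f$,
\begin{equation}\label{constants}
\cD^+f=0\iff f\in\cO_X^{p^N}.
\end{equation}
(For ``$\Rightarrow$'', expand $f$ in the basis $x^a$ and apply
$\partial^{[a]}$ for a monomial $x^a$ of largest degree that occurs.)

A $\cD$-action $\nabla$ on an $\cO_X$-module is always understood to extend the
$\cO_X$-module structure, and $\nabla^{(0)}$ denotes its underlying connection.
The action is \emph{dormant} if its $p$-$(N-1)$-curvature vanishes, that is, if
every operator acting as zero on $\cO_X$ acts as zero on the module
(cf.~\cite[\S\,3.1]{LQ}).

For $L>0$ we put $\cV:=\cO_X^{\oplus(L+1)}$, with basis $e_0,\dots,e_L$,
standard bilinear form $\langle-,-\rangle$, and componentwise $\cD$-action.
Clearly every quotient $\cD$-module of $\cV$ is dormant.

\section{Higher-order Gauss maps and Frobenius}

This section recalls the Gauss map of order $n-1$ and proves two local lemmas.
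The first describes the jet filtration, and the second tells when a map to a
Grassmannian factors through $F$.

\subsection{}\label{jets}
Let $\cL$ be a line bundle on $X$, and let $J:=J_{n-1}(\cL)$ be its bundle of
$(n-1)$-jets. It is filtered by order of vanishing:
\[
J=J^0\supseteq J^1\supseteq\dots\supseteq J^n=0,\qquad
J^j/J^{j+1}=S^j(\Omega_X)\otimes\cL\quad(0\le j<n).
\]
Given an $\cO_X$-linear map $s:\cV\to\cL$, let $\alpha_s:\cV\to J$ be the
$\cO_X$-linear map sending each $e_i$ to the jet of $s(e_i)$. Put
\[
\cV^j:=\alpha_s^{-1}(J^j)\qquad(0\le j\le n).
\]
Thus $\cV^0=\cV$, $\cV^1=\Ker(s)$, and $\cV^n=\Ker(\alpha_s)$.

Choose local coordinates and a local trivialization of $\cL$. Then $s$ becomes
a vector of functions, and $J=\cO_X[\xi_1,\dots,\xi_l]/(\xi_1,\dots,\xi_l)^n$,
where $\xi_i=1\otimes x_i-x_i\otimes1$ has class $dx_i$ in $J^1/J^2$. Since
$n\le p$, Taylor's formula reads
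\begin{equation}\label{taylor}
\alpha_s(v)=\sum_{|a|<n}\langle v,\partial^as\rangle\,\frac{\xi^a}{a!}.
\end{equation}
So $v\in\cV^j$ if and only if $\langle v,\partial^as\rangle=0$ for all $|a|<j$.

\begin{lemma}\label{leibniz}
Let $v$ be a local section of $\cV$.
\begin{itemize}
\item[(i)] For $1\le j<n$, we have $v\in\cV^{j+1}$ if and only if
$v,\partial_1v,\dots,\partial_lv\in\cV^j$.
\item[(ii)] If $v\in\cV^j$ and $|a|=j<n$, then
$\langle\partial^av,s\rangle=(-1)^j\langle v,\partial^as\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v\in\cV^j$ and $|b|<j$. Differentiating
$\langle v,\partial^bs\rangle=0$ gives
\begin{equation}\label{parts}
\langle\partial_iv,\partial^bs\rangle=-\langle v,\partial_i\partial^bs\rangle.
\end{equation}
The left side vanishes for all $i$ and $b$ exactly when every $\partial_iv$
lies in $\cV^j$. The right side does so exactly when $v\in\cV^{j+1}$. This
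proves (i).

Assertion (ii) is trivial for $j=0$. For $j>0$, write
$\partial^a=\partial^b\partial_i$. We have $\partial_iv\in\cV^{j-1}$, by (i) if
$j>1$ and trivially if $j=1$. Induction on $j$ and \eqref{parts} give
$\langle\partial^av,s\rangle
=(-1)^{j-1}\langle\partial_iv,\partial^bs\rangle
=(-1)^j\langle v,\partial^as\rangle$.
\end{proof}

\subsection{}
A closed immersion $\iota:X\hookrightarrow\PP^L$ is given by a surjection
$s:\cV\to\cL:=\iota^*\cO(1)$, and we write $\alpha_\iota:=\alpha_s$. If
$\alpha_\iota$ is surjective, it defines a morphism $\gamma_\iota^{n-1}$ from
$X$ to a Grassmannian, the \emph{Gauss map of order $n-1$}. We then say that
this Gauss map is defined everywhere.

For projective $X$, the set $\Gau$ consists of the closed immersions
$\iota:X\hookrightarrow\PP^L$ ($L>0$ arbitrary) with image of degree $d$ such
that $\gamma_\iota^{n-1}$ is defined everywhere and factors through $F$. They
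are taken up to automorphisms of $\PP^L$.

\begin{lemma}\label{descent}
Let $q:\cV\to\cF$ be a surjection onto a vector bundle. The associated morphism
from $X$ to a Grassmannian factors through $F$ if and only if $\Ker(q)$ is a
$\cD$-submodule of $\cV$.
\end{lemma}

\begin{proof}
A factorization through $F$ is unique if it exists, so both conditions are
local. We may therefore assume, after renumbering, that
$q(e_0),\dots,q(e_{r-1})$ is a basis of $\cF$. Then $\Ker(q)$ has a basis
\begin{equation}\label{chart}
w_m=e_m-\sum_{i<r}c_{im}e_i\qquad(r\le m\le L),
\end{equation}
and the $c_{im}$ are the components of the morphism in a standard affine chart
of the Grassmannian. So it factors through $F$ if and only if all $c_{im}$ lie
in $\cO_X^{p^N}$. By \eqref{constants}, this means that $\cD^+w_m=0$ for all
$m$.

If $\cD^+w_m=0$ for all $m$, then $\Ker(q)=\sum_m\cD w_m$ is a submodule.
Conversely, for $P\in\cD^+$, the section $Pw_m=-\sum_{i<r}P(c_{im})e_i$ can lie
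in $\Ker(q)$ only if it is zero.
\end{proof}

\section{Dormant $(n,N)$-opers as quotients of a trivial bundle}

After recalling the definition of an oper, we determine which filtered
quotients of $\cV$ are opers (Proposition \ref{key}). Theorem \ref{TA} follows
directly.

\subsection{}
For $0\le j<p$, let $T^j(\Omega_X)$ be the image of
\[
\sym:S^j(\Omega_X)\to\Omega_X^{\otimes j},\qquad
\omega_1\cdots\omega_j\mapsto\sum_{\sigma\in\mathfrak{S}_j}
\omega_{\sigma(1)}\otimes\dots\otimes\omega_{\sigma(j)}.
\]
This map is injective because $j!$ is invertible in $k$.

Consider a triple $\sF=(\cF,\nabla,\{\cF^j\}_{j=0}^n)$, where $\cF$ is a vector
bundle, $\nabla$ is a $\cD$-action on it, and
$\cF=\cF^0\supseteq\dots\supseteq\cF^n=0$ is a filtration for which
$\cL:=\cF/\cF^1$ is a line bundle.

\begin{defi}[{cf.~\cite[Definition 2.1]{Wak}}]
The triple $\sF$ is an \emph{$(n,N)$-oper} if the following hold.
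\begin{itemize}
\item[(O1)] For $1\le j<n$, we have
$\nabla^{(0)}(\cF^j)\subseteq\Omega_X\otimes\cF^{j-1}$, and the induced
Kodaira--Spencer map $\cF^j/\cF^{j+1}\to\Omega_X\otimes(\cF^{j-1}/\cF^j)$ is
injective.
\item[(O2)] For $0\le j<n$, the composite
$\kappa^j:\cF^j/\cF^{j+1}\to\Omega_X^{\otimes j}\otimes\cL$ of the
Kodaira--Spencer maps has image $T^j(\Omega_X)\otimes\cL$.
\end{itemize}
An oper is \emph{dormant} if $\nabla$ is.
\end{defi}

\begin{prop}\label{key}
Let $\sF$ be a triple as above, let $q:\cV\to\cF$ be a $\cD$-linear surjection,
and let $s:\cV\to\cL$ be the map induced by $q$. Then $\sF$ is an $(n,N)$-oper
if and only if there is an isomorphism of filtered bundles
$\tau:\cF\to J_{n-1}(\cL)$ with $\tau\circ q=\alpha_s$.
\end{prop}

\begin{proof}
Such a $\tau$ exists exactly when
\begin{equation}\label{same}
q^{-1}(\cF^j)=\cV^j\qquad(0\le j\le n)
\end{equation}
and $\alpha_s$ is surjective. We match these two conditions with (O1) and (O2).

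Condition (O1) can be rewritten as
\[
\cF^{j+1}=\{u\in\cF^j\mid\nabla^{(0)}u\in\Omega_X\otimes\cF^j\}
\qquad(1\le j<n).
\]
Now $q$ is surjective and $\nabla^{(0)}q(v)=\sum_idx_i\otimes q(\partial_iv)$.
So (O1) says that the sheaves $q^{-1}(\cF^j)$ satisfy the recursion of Lemma
\ref{leibniz}\,(i). Since \eqref{same} always holds for $j=0,1$, we conclude
that (O1) is equivalent to \eqref{same}.

Assume \eqref{same}. Then $\alpha_s=\tau\circ q$ for an injection
$\tau:\cF\to J$ with $\tau^{-1}(J^j)=\cF^j$. For $v\in\cV^j$ with $j<n$, Lemma
\ref{leibniz}\,(ii) gives
\begin{align*}
\kappa^j(q(v))
&=\sum_{i_1,\dots,i_j}\langle\partial_{i_1}\cdots\partial_{i_j}v,s\rangle\,
dx_{i_1}\otimes\dots\otimes dx_{i_j}\\
&=(-1)^j\sym\Bigl(\sum_{|a|=j}\langle v,\partial^as\rangle\,
\frac{(dx)^a}{a!}\Bigr).
\end{align*}
By \eqref{taylor}, this says that
$\kappa^j=(-1)^j(\sym\otimes\,\mathrm{id}_\cL)\circ\gr^j(\tau)$. Hence (O2)
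holds if and only if every $\gr^j(\tau)$ is surjective. This is equivalent to
the surjectivity of $\tau$, and so to that of $\alpha_s$.
\end{proof}

\subsection{}
Now let $X$ be projective. Consider a pair $\ff=(\sF,q)$, where $\sF$ is a
dormant $(n,N)$-oper and $q:\cV\to\cF$ is a $\cD$-linear surjection ($L>0$
arbitrary). The composite $\cV\to\cF\to\cF/\cF^1$ defines a morphism
$\iota_\ff:X\to\PP^L$. An isomorphism of pairs consists of an isomorphism of
the opers and a $\cD$-linear automorphism of $\cV$, compatible with the
surjections. The set $\Op$ consists of the isomorphism classes of those pairs
for which $\iota_\ff$ is a closed immersion with image of degree $d$.

\begin{thm}\label{main}
Let $X$ be smooth and projective, and let $n,N,d$ be positive integers with
$1<n\le p$.
\begin{itemize}
\item[(i)] For $\iota$ in $\Gau$, the bundle $J=J_{n-1}(\iota^*\cO(1))$ has a
unique $\cD$-action $\nabla_\iota$ making $\alpha_\iota$ $\cD$-linear, and the
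pair $\ff_\iota:=((J,\nabla_\iota,\{J^j\}_j),\alpha_\iota)$ belongs to $\Op$.
\item[(ii)] The assignment $\iota\mapsto\ff_\iota$ defines a bijection
$\Xi_\chi:\Gau\to\Op$, with inverse $\ff\mapsto\iota_\ff$.
\item[(iii)] For $0<N'<N$, the maps $\Xi_{(n,N,d)}$ and $\Xi_{(n,N',d)}$ are
compatible with restricting actions along $\cD_X^{(N'-1)}\to\cD_X^{(N-1)}$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Lemma \ref{descent}, $\Ker(\alpha_\iota)$ is a $\cD$-submodule. So $J$
is a quotient $\cD$-module of $\cV$ in a unique way, and this action is
dormant. Proposition \ref{key}, with $q=\alpha_\iota$ and $\tau=\mathrm{id}$,
shows that it is an oper. The composite $\cV\to J\to J/J^1$ is the surjection
defining $\iota$, so $\iota_{\ff_\iota}=\iota$. This proves (i).

(ii) Let $\ff=(\sF,q)$ belong to $\Op$, and put $\iota:=\iota_\ff$.
Proposition \ref{key} provides a filtered isomorphism $\tau:\cF\to J$ with
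$\tau\circ q=\alpha_\iota$. Thus $\alpha_\iota$ is surjective, and its kernel
is the $\cD$-submodule $\Ker(q)$. By Lemma \ref{descent}, $\iota$ belongs to
$\Gau$. The map $\tau$ is $\cD$-linear because $q$ and $\alpha_\iota$ are
$\cD$-linear surjections, so $\ff\cong\ff_\iota$. Finally, both constructions
respect isomorphism classes. Indeed, since $H^0(X,\cO_X)=k$, the automorphism
group of $\cV$ is $\mathrm{GL}_{L+1}(k)$, and this group surjects onto
$\mathrm{Aut}(\PP^L)$.

(iii) The map $\alpha_\iota$ remains linear for the restricted actions, so this
follows from the uniqueness in (i).
\end{proof}

\begin{rema}
In \cite[\S\,1.2]{Wak}, the action on $J$ is defined by writing
$\alpha_\iota=F^*(q_0)$ and taking the canonical action on a Frobenius
pull-back. That action makes $\alpha_\iota$ $\cD$-linear, so it equals
$\nabla_\iota$. Hence $\Xi_\chi$ is the map of \cite{Wak}, and Theorem
\ref{main} contains all three assertions of \cite[Theorem 2.9]{Wak}.
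\end{rema}

\section{Subfields defined by purely inseparable Gauss maps}

We prove Theorem \ref{TB} and then specialize to curves.

\subsection{}
To treat opers that are not given as quotients of $\cV$, we use Cartier descent
of higher level (cf.~\cite[Corollary 3.2.4]{LQ}): a vector bundle with a
dormant $\cD$-action is isomorphic to $F^*\cG$, with its canonical action, for
a vector bundle $\cG$ on $X^{(N)}$. We also use the standard fact that a
morphism to $\PP^L$ is unramified if and only if its defining sections generate
the bundle of $1$-jets.

\begin{thm}\label{fields}
Let $X$ be smooth and projective. The following are equivalent.
\begin{itemize}
\item[(1)] $X$ carries a dormant $(n,N)$-oper.
\item[(2)] There is a closed immersion $\iota:X\hookrightarrow\PP^L$ such that
$\gamma_\iota^{n-1}$ is defined everywhere and the function field of its image
is the subfield $K(X)^{p^N}$ of $K(X)$.
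\end{itemize}
\end{thm}

\begin{proof}
Assume (2). The local components of $\gamma_\iota^{n-1}$ are regular functions
lying in $K(X)^{p^N}$. Since $X$ is normal, they lie in $\cO_X^{p^N}$. So
$\gamma_\iota^{n-1}$ factors through $F$, and Theorem \ref{main} gives (1).

Assume (1), and write the underlying $\cD$-module as $F^*\cG$. Tensoring $\cG$
with a line bundle again gives a dormant oper, since the conditions are local.
We may thus assume that $\cG$ is generated by finitely many global sections
$g_0,g_1,\dots$. Let $\cA$ be a very ample line bundle on $X^{(N)}$, and let
$u_0,u_1,\dots$ be a basis of its global sections. The sections
$g_i\otimes u_m$ define a $\cD$-linear surjection
$q:\cV\to F^*(\cG\otimes\cA)$ onto a dormant oper, and hence a morphism
$\iota:X\to\PP^L$.

This morphism factors through a Segre embedding, with second component
$[u_0:u_1:\cdots]\circ F$, so it is injective. By Proposition \ref{key}, its
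defining sections generate the $(n-1)$-jets, and in particular the $1$-jets.
Thus $\iota$ is proper, injective, and unramified, hence a closed immersion. By
the same proposition, $\gamma_\iota^{n-1}$ is the morphism associated to $q$.
It factors through $F$, so the function field of its image is contained in
$K(X)^{p^N}$.

After renumbering, the $g_i\otimes u_0$ with $i<\mathrm{rank}(\cG)$ form a
basis of $\cG\otimes\cA$ on a dense open set. The relations
$g_0\otimes u_m=(u_m/u_0)\,g_0\otimes u_0$ show that the functions $u_m/u_0$
($m>0$) occur among the components \eqref{chart} of $\gamma_\iota^{n-1}$. They
generate $K(X^{(N)})=K(X)^{p^N}$ over $k$, which proves (2).
\end{proof}

\subsection{}\label{curves}
Let $X$ be a smooth projective curve of genus $g>1$. Let $\cK$ be the set of
subfields of $K(X)$ that occur as the function field of the image of
$\gamma_\iota^1$ for some closed immersion $\iota$. Kaji showed that
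\[
K(X)\in\cK\subseteq\{K(X)^{p^N}\mid N\ge0\}
\]
(cf.~\cite[Corollaries 2.3 and 4.4]{Kaj}). Together with Theorem \ref{fields}
for $n=2$, this gives the following.

\begin{cor}\label{curvecor}
The set $\cK$ consists of $K(X)$ and of the fields $K(X)^{p^N}$ for those $N>0$
for which $X$ carries a dormant $(2,N)$-oper. \qed
\end{cor}

\begin{rema}\label{existence}
The existence theorem invoked in \cite{Wak} states that, for $p>2$, every such
curve carries a dormant $(2,N)$-oper for every $N>0$. It is cited there as
Theorem 7.5.2 of an early version of \cite{Wak2}; see also
\cite[Proposition 5.1.1]{Wak3}. Granting that theorem, Corollary \ref{curvecor}
becomes $\cK=\{K(X)^{p^N}\mid N\ge0\}$. This is \cite[Theorem B]{Wak} without
the assumption $p\nmid g-1$.
\end{rema}

\section{Levels of Frobenius-projective structures on a Fermat hypersurface}

In this last section we assume $p>2$ and prove Theorem \ref{TC}. Existence
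comes from Theorem \ref{main}, and non-existence from the splitting of vector
bundles on a line.

\subsection{}
The Zariski sheaf of groups $U\mapsto\mathrm{PGL}_{l+1}(U^{(N)})$ on $X$ acts on
the sheaf of \'etale morphisms $U\to\PP^l$. An \emph{$F^N$-projective
structure} is a subsheaf of the latter that is a torsor for this action
(cf.~\cite[\S\,4.1]{Wak}). The first part of the next lemma is the construction
of \cite{Wak2}; we include a proof for completeness.

\begin{lemma}\label{proj}
\begin{itemize}
\item[(i)] A dormant $(2,N)$-oper on $X$ determines an $F^N$-projective
structure.
\item[(ii)] Suppose that $X$ has an $F^N$-projective structure, and let
$\ell\subseteq X$ be a curve isomorphic to $\PP^1$. Then there is an exact
sequence
\[
0\to\Omega_X|_\ell\to\bigoplus_{i=0}^l\cO_\ell(b_i)\to\cO_\ell\to0
\]
in which the integers $b_i$ are all congruent modulo $p^N$.
\end{itemize}
\end{lemma}

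\begin{proof}
(i) Write $\cF=F^*\cG$, so that $\cG$ has rank $l+1$. A basis of $\cG$ over
$U^{(N)}$, together with the quotient $\cF\to\cF/\cF^1$, defines a morphism
$\phi:U\to\PP^l$. It is unramified by Proposition \ref{key}, hence \'etale. The
sheaf of groups acts locally transitively on these charts, by change of basis.

To see that it acts freely, write $\phi=[1:x_1:\dots:x_l]$ on a dense open set;
the $x_i$ are then local coordinates. A matrix $A$ over $\cO_X^{p^N}$ fixing
$\phi$ multiplies $(1,x_1,\dots,x_l)$ by a function $\mu$. Both $\mu$ and
$\mu x_1$ are therefore polynomials of degree at most $1$ in the $x_i$ over
$\cO_X^{p^N}$. As $p^N>2$, the monomials of degree at most $2$ are linearly
independent over $\cO_X^{p^N}$. Hence $\mu\in\cO_X^{p^N}$ and $A$ is the scalar
matrix $\mu$.

(ii) The transition functions of the charts define a Zariski locally trivial
$\PP^l$-bundle $P\to X^{(N)}$. The charts glue to an $X^{(N)}$-morphism
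$\sigma:X\to P$. Since they are \'etale,
$\sigma^*\Omega_{P/X^{(N)}}\cong\Omega_{X/X^{(N)}}=\Omega_X$. Over
$\ell^{(N)}\cong\PP^1$, the bundle $P$ is the projectivization of some
$\bigoplus_i\cO(a_i)$, and $\sigma|_\ell$ corresponds to a quotient
$\bigoplus_i\cO_\ell(p^Na_i)\to\cO_\ell(c)$. The pull-back of the relative
Euler sequence is the required sequence, with $b_i=p^Na_i-c$.
\end{proof}

\subsection{}
Put $e:=p^N$. Let $L\ge2$, and let $X\subseteq\PP^L$ be the smooth hypersurface
\[
t_0^{e+1}+\dots+t_L^{e+1}=0.
\]

\begin{thm}\label{fermat}
The Gauss map of $X$ induces an $F^M$-projective structure for $1\le M\le N$.
If $L\ge3$ and $M>N$, then $X$ has no $F^M$-projective structure.
\end{thm}

\begin{proof}
In dual coordinates the Gauss map is
$[t_0:\dots:t_L]\mapsto[t_0^e:\dots:t_L^e]$. It factors through the $M$-th
relative Frobenius morphism for $M\le N$. The first assertion follows from
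Theorem \ref{main} and Lemma \ref{proj}\,(i), applied at level $M$.

Let $L\ge3$, and choose $\zeta\in k$ with $\zeta^{e+1}=-1$. The linear forms
$t_1-\zeta t_0$, $t_3-\zeta t_2$, $t_4,\dots,t_L$ cut out a line
$\ell\subseteq X$. In terms of these forms, the conormal bundle of $\ell$ in
$X$ is the cokernel of
\[
(\zeta^et_0^e,\ \zeta^et_2^e,\ 0,\dots,0):
\cO_\ell(-e-1)\to\cO_\ell(-1)^{\oplus(L-1)}.
\]
We thus obtain the well-known exact sequence
\[
0\to\cO_\ell(e-1)\oplus\cO_\ell(-1)^{\oplus(L-3)}
\to\Omega_X|_\ell\to\cO_\ell(-2)\to0.
\]

Suppose that $X$ has an $F^M$-projective structure with $M>N$, and let
$\cE=\bigoplus_i\cO_\ell(b_i)$ be the bundle given by Lemma \ref{proj}\,(ii) at
level $M$. It is an iterated extension of line bundles whose degrees lie
between $-2$ and $e-1$. Each $\cO_\ell(b_i)$ is both a subsheaf and a quotient
of $\cE$, so $-2\le b_i\le e-1$. The $b_i$ are congruent modulo $p^M>e+1$, and
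therefore all equal one integer $b$. The inclusion
$\cO_\ell(e-1)\subseteq\cE$ gives $b\ge e-1>0$, while the surjection
$\cE\to\cO_\ell$ gives $b\le0$. This is a contradiction.
\end{proof}

\begin{rema}\label{L2}
As worded, the non-existence assertion of \cite[Theorem C]{Wak} also allows
$L=2$. We make no such claim for curves. The computation in \cite{Wak} takes
place in $H^4_{\mathrm{crys}}$, which vanishes in that case, and the assertion
would contradict the existence theorem recalled in Remark \ref{existence}.
\end{rema}

\end{document}
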